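\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lo}{\mathcal{L}}
\DeclareMathOperator{\DgSp}{DgSp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\new}{new}

\begin{document}

\title{Linear orders and trees are not universal for degree spectra after any number of jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear orders, trees, and torsion-free abelian groups are all Borel complete. A graph can be read back from the group which codes it using finitely many Turing jumps. We show that nothing of the kind is possible for linear orders or trees, whichever coding is used. There is a torsion-free abelian group $G$ such that, for every computable ordinal $\alpha$, there is no linear order or tree $\Lo$ for which each of $G$ and $\Lo$ is computable from the $\alpha$th jump of every copy of the other. In particular, no jump spectrum of $G$ is a jump spectrum of a linear order or a tree. The same argument shows that no Borel reduction from graphs to linear orders or trees has a Borel left inverse.
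\end{abstract}

\subsubsection*{Declaration of AI Use}
{\small This paper was written by an AI system.}

\section{Introduction}

Friedman and Stanley \cite{FS} proposed comparing classes of countable structures by Borel reducibility. A \emph{Borel reduction} from $\mathbb{C}$ to $\mathbb{D}$ is a Borel map $\Phi$ on structures with domain $\N$ such that $\mc{A}\cong\mc{A}'$ if and only if $\Phi(\mc{A})\cong\Phi(\mc{A}')$. The class $\mathbb{D}$ is \emph{Borel complete} if graphs, and hence all other classes, reduce to it. They proved that linear orders and trees are Borel complete. The case of torsion-free abelian groups was settled much later by Paolini and Shelah \cite{PS} and by Laskowski and Ulrich \cite{LU}.

Crittenden and Harrison-Trainor \cite{CHT} recently simplified the Paolini-Shelah argument and applied it in computability theory. They built a torsion-free abelian group with a copy computable from exactly the non-computable sets. This raises the question of what Borel completeness has to do with degree spectra in general. The \emph{degree spectrum} $\DgSp(\mc{A})$ is the set of Turing degrees which compute a copy of $\mc{A}$, and the \emph{$\alpha$th jump spectrum} is
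\[ J_\alpha(\mc{A})=\{\mathbf{d}^{(\alpha)}:\mathbf{d}\in\DgSp(\mc{A})\}. \]

Graphs realize every degree spectrum \cite{HKSS}. Linear orders do not: by theorems of Richter \cite{Richter} and Knight \cite{Knight}, a linear order cannot code a non-trivial set into its copies or into their first jumps. These obstructions disappear after two jumps. Linear orders have all possible $\alpha$th jump degrees for $\alpha\geq 2$ \cite{AJK,DK}. Their spectra include the non-low$_n$ degrees for $n\geq 2$ \cite{FHKKM} and the non-hyperarithmetic degrees \cite{GMS}. Since linear orders are Borel complete, one might expect that a few jumps are all that separates them from graphs.

\begin{definition}
Write $\mc{A}\leq^\alpha\mc{A}'$ if the $\alpha$th jump of every copy of $\mc{A}'$ computes a copy of $\mc{A}$.
\end{definition}

\begin{question}\label{q:main}
Given a structure $\mc{A}$, must there be a linear order $\Lo$ and a computable ordinal $\alpha$ with $\mc{A}\leq^\alpha\Lo\leq^\alpha\mc{A}$? What if $\Lo$ is allowed to be a tree?
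\end{question}

\noindent Here and below a \emph{tree} is a rooted tree in the sense of graph theory, and each node may carry a natural number as a label.

For torsion-free abelian groups the corresponding answer is yes. Paolini and Shelah \cite{PSfaithful} interpret graphs in the groups which code them, and we check an effective form of this in Section~\ref{sec:groups}. For linear orders and trees, the closest earlier work concerns the particular reductions of Friedman and Stanley. Knight, Soskova, and Vatev \cite{KSV} showed that a graph is not uniformly interpretable in its Friedman-Stanley order. Harrison-Trainor and Montalb\'an \cite{HTM} showed that a structure cannot in general be computed from its tree of tuples, on which both reductions are based; see also \cite{GK,GHTK}. This leaves open whether some other coding does better. Gao \cite{Gao} proved that linear orders and trees are not faithfully Borel complete, but that restricts the images of invariant Borel sets and does not address the spectrum of a single structure.

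We answer Question~\ref{q:main} in the negative, with one structure for all $\alpha$.

\begin{theorem}\label{thm:main}
There is a countable torsion-free abelian group $G$ such that there is no computable ordinal $\alpha$ and no linear order or tree $\Lo$ with $G\leq^\alpha\Lo\leq^\alpha G$.
\end{theorem}

\noindent It follows that for every linear order or tree $\Lo$ and all computable $\alpha$ and $\beta$,
\[ J_\beta(\Lo)\neq J_\alpha(G)\qquad\text{and}\qquad\DgSp(\Lo)\neq\{\mathbf{d}:\mathbf{d}^{(\alpha)}\in\DgSp(G)\}. \]
We do not assume that $\Lo$ is obtained from $G$ in an invariant way, or that the computations are uniform in the copy. Relativizing the proof gives a purely descriptive set-theoretic statement.

\begin{theorem}\label{thm:borel}
Let $\Phi$ be a Borel reduction from graphs, or from torsion-free abelian groups, to linear orders or to trees. There is no Borel map $\Phi^-$ such that $\Phi^-(\Lo)\cong\mc{A}$ whenever $\Lo\cong\Phi(\mc{A})$.
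\end{theorem}

The source of the example is a random graph whose vertices are Cohen reals, presented so that edges are decidable but the elements of a vertex can only be enumerated. A linear order may contain all of this information many times over. However, disjoint intervals can be enumerated independently of each other, and positive information never reveals whether a vertex seen in one interval is the vertex seen in another. We show that a procedure recovering the graph must therefore draw all of its vertices from one nested sequence of intervals. We then enumerate the order so that one chosen vertex never appears in those intervals. The idea that a decoding procedure cannot combine different branches comes from \cite{HTM}. Our task is to make it work for an order about which we know only its degree spectrum.

Section~\ref{sec:graph} describes the graph. Section~\ref{sec:names} removes the jumps from the problem, and Section~\ref{sec:copy} contains the main construction. We treat trees in Section~\ref{sec:trees}, and deduce the two theorems in Section~\ref{sec:groups}. Section~\ref{sec:open} lists some open problems.

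\section{The generic graph}\label{sec:graph}

Fix a countable transitive model $\M$ of a sufficiently large finite fragment of ZFC. Consider the forcing whose conditions decide finitely many digits of sets $a_0,a_1,\ldots\subseteq\N$ and finitely many edges and non-edges between their indices. Let $H$ be generic over $\M$. Let $\B$ be the graph with vertex set $\{a_n:n\in\N\}$ and with the edges given by $H$. Thus a vertex is a set of natural numbers, and the indexing is not part of $\B$.

\begin{definition}
A \emph{presentation} of $\B$ is produced in steps. At step $s$ we choose a new vertex $g(s)$, announce its adjacencies with $g(0),\ldots,g(s-1)$, and announce at most one true statement ``$k\in g(n)$'' with $n\leq s$. Every vertex must be chosen and every true statement of this form must be announced. The sequence of announcements is the \emph{code} of the presentation. An oracle \emph{computes $\B$} if it computes the code of some presentation.
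\end{definition}

Attach to each vertex $a$ a marked cycle of length $k+3$ for each $k\in a$. Computing $\B$ is the same as computing a copy of the resulting structure, which can be turned into an ordinary graph by \cite{HKSS}.

Tuples of vertices are always without repetition. Write $\bar{a}\sim_\ell\bar{a}'$ if the two tuples induce the same graph and corresponding entries agree below $\ell$. A $\sim_\ell$-class is specified by a finite amount of data.

\begin{lemma}\label{lem:generic}\leavevmode
\begin{enumerate}
\item Given a finite set $N$ of vertices, there are distinct vertices $b_1,\ldots,b_m\notin N$ with any prescribed finite initial segments and any prescribed adjacencies to each other and to $N$.
\item Every vertex is infinite and is not contained in a finite union of other vertices.
\item \emph{(Continuity.)} Let $\varphi$ be a formula of set theory with parameters in $\M$. If $\M[H]\models\varphi(\B,\bar{a})$, then there is $\ell$ such that $\M[H]\models\varphi(\B,\bar{a}')$ for all $\bar{a}'\sim_\ell\bar{a}$.
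\end{enumerate}
\end{lemma}

\begin{proof}
The first two parts are density arguments. The third is the continuity lemma of Halpern and L\'evy \cite{HL}, with the usual proof. Finite permutations of the indices act on the forcing and fix the natural name for $\B$. Let $p\in H$ force $\varphi(\B,\bar{a})$. We may assume that $p$ decides the graph on $\bar{a}$ and exactly the first $\ell$ digits of each entry. Let $p_0$ be the restriction of $p$ to the indices of $\bar{a}$. Any extension of $p_0$ becomes compatible with $p$ after we permute its other indices, so $p_0$ also forces $\varphi(\B,\bar{a})$. If $\bar{a}'\sim_\ell\bar{a}$, then a permutation taking the indices of $\bar{a}$ to those of $\bar{a}'$ takes $p_0$ into $H$.
\end{proof}

We will apply continuity only to statements built from $\Sigma^1_1$ statements about an indexing of $\B$ using connectives and quantifiers over countable sets. These are absolute between $\M[H]$ and the universe. Parts (1) and (3) will usually be used together: if such a statement holds of $\bar{a}\bar{b}$, then it holds of $\bar{a}\bar{b}'$ for some $\bar{b}'$ avoiding any given finite set.

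The next three sections prove the following theorem.

\begin{theorem}\label{thm:technical}
Let $W\in\M$ be a set of natural numbers and let $\lambda$ be a $W$-computable limit ordinal. Let $\Lo$ be a linear order or a tree such that
\[ \text{if $X\geq_T W$ and $X^{(\lambda+1)}$ computes $\B$, then $X$ computes a copy of $\Lo$.}\tag{$*$} \]
Then $\Lo$ has a copy $Y$ such that $(Y\oplus W)^{(\lambda+1)}$ does not compute $\B$.
\end{theorem}

This is trivial if $\Lo$ is finite, since no oracle in $\M$ computes $\B$. So assume that $\Lo$ is infinite. Until Section~\ref{sec:trees}, $\Lo$ is a linear order. Adding endpoints does not change its spectrum, so we assume that it has them.

\section{Naming the intervals of a linear order}\label{sec:names}

The jump of a copy of $\Lo$ can compare distant intervals, which destroys the independence that we want to exploit. In this section we use ($*$) to show that all such comparisons, up to level $\lambda$, are determined by natural numbers attached to the individual intervals.

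We use two standard facts. Jumps are iterated along a fixed $W$-computable well-order, which we also use to code ordinals by numbers.

\begin{fact}[Friedberg, MacIntyre \cite{MacIntyre}]\label{fact:inversion}
If $\gamma$ is $W$-computable and $Z\geq_T W^{(\gamma)}$, there is $X\geq_T W$ with $X^{(\gamma)}\equiv_T Z$.
\end{fact}

\begin{fact}[Generic copies \cite{AKMS,Chisholm}]\label{fact:copies}
Suppose that $Q\geq_T W$ computes a copy of a structure, together with the truth values of all $W$-computable $\Sigma_\lambda$ formulas at all tuples of that copy. Then $Q$ computes $(Y\oplus W)^{(\lambda+1)}$ for some copy $Y$.
\end{fact}

\noindent To recall why, build $Y$ by forcing with finite enumerations. Each statement $e\in(Y\oplus W)^{(\lambda+1)}$ is a c.e.\ disjunction of statements of level below $\lambda$. Whether some extension of the current tuple forces one of them is a $W$-computable $\Sigma_\lambda$ question about that tuple. So $Q$ can decide these statements one after another.

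\begin{lemma}\label{lem:low}
Let $\gamma\leq\lambda$. If $S\leq_T(Y\oplus W)^{(\gamma)}$ for every copy $Y$ of $\Lo$, then $S\leq_T W^{(\gamma)}$.
\end{lemma}

\begin{proof}
Suppose that $S\nleq_T W^{(\gamma)}$, and let $Z$ be the code of a presentation of $\B$. There is $P\colon\N^2\to 2$ with $\lim_s P(n,s)=Z(n)$ and $S\nleq_T P\oplus W^{(\gamma)}$. Indeed, build $P$ by finite extensions, committing one more column to its limit at each step. At any step the permitted extensions form a computable set. So either one of them makes the next functional disagree with $S$, or that functional cannot compute $S$.

Choose $X\geq_T W$ with $X^{(\gamma)}\equiv_T P\oplus W^{(\gamma)}$. Then $X^{(\gamma+1)}$ computes $\B$, so by ($*$) the set $X$ computes a copy $Y$ of $\Lo$. But $S\nleq_T(Y\oplus W)^{(\gamma)}$.
\end{proof}

An \emph{interval} is a closed interval $[x,y]$ with $x<y$. A \emph{subdivision} of $I$ is a sequence of intervals $[x_0,x_1],\ldots,[x_{r-1},x_r]$, with $r\geq 1$, where $x_0$ and $x_r$ are the endpoints of $I$. Below, $3\gamma$ is the ordinal product $3\cdot\gamma$. Thus $3(\gamma+1)=3\gamma+3$, and $3\gamma=\gamma$ at limits.

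\begin{definition}
For a countable linear order $I$ with endpoints, define by recursion on $\gamma\leq\lambda$
\[ t_\gamma(I)=\{\langle\beta,c_\beta(I_1),\ldots,c_\beta(I_r)\rangle:\beta<\gamma\text{ and $I_1,\ldots,I_r$ is a subdivision of $I$}\}. \]
Let $c_\gamma(I)$ be the least index for the characteristic function of $t_\gamma(I)$ relative to $W^{(3\gamma+1)}$ if $\gamma<\lambda$, and relative to $W^{(\lambda)}$ if $\gamma=\lambda$. An order is \emph{nameable} if these indices exist for all of its intervals. The \emph{name} of $I$ is $c(I)=c_\lambda(I)$.
\end{definition}

\begin{lemma}\label{lem:compose}
Let $I$ and $J$ be nameable, with subdivisions $I_1,\ldots,I_r$ and $J_1,\ldots,J_r$ such that $c_\gamma(I_m)=c_\gamma(J_m)$ for all $m$. Then $c_\gamma(I)=c_\gamma(J)$, and the two tuples of dividing points satisfy the same infinitary $\Sigma_\gamma$ formulas.
\end{lemma}

\begin{proof}
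We argue by induction, the case $\gamma=0$ being clear. Take $\beta<\gamma$ and finitely many further points of $I$. They subdivide each $I_m$. Since $t_\gamma(I_m)=t_\gamma(J_m)$, there are corresponding points of $J$ such that corresponding parts have the same value of $c_\beta$. By induction, the enlarged tuples satisfy the same $\Pi_\beta$ formulas, and corresponding pairs of their points bound intervals with the same value of $c_\beta$. The same holds with $I$ and $J$ exchanged. Both conclusions follow.
\end{proof}

\begin{lemma}\label{lem:names}
The order $\Lo$ is nameable. For each copy $Y$ of $\Lo$, the names of the intervals of $Y$ are computable from $(Y\oplus W)^{(\lambda+1)}\oplus W^{(\lambda+2)}$.
\end{lemma}

\begin{proof}
We show by effective transfinite recursion on $\gamma<\lambda$ that $c_\gamma$ is defined on the intervals of $Y$ and is uniformly computable from $(Y\oplus W)^{(3\gamma+3)}$. Given this below $\gamma$, the set $t_\gamma(I)$ is uniformly c.e.\ in $(Y\oplus W)^{(3\gamma)}$, and hence computable from $(Y\oplus W)^{(3\gamma+1)}$. This holds for every copy $Y$, so $t_\gamma(I)\leq_T W^{(3\gamma+1)}$ by Lemma~\ref{lem:low}. Two more jumps find the least index.

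Whether $\langle\beta,\bar{n}\rangle\in t_\lambda(I)$ is decided by $(Y\oplus W)^{(3\beta+4)}$. So $t_\lambda(I)$ is uniformly computable from $(Y\oplus W)^{(\lambda)}$, and $t_\lambda(I)\leq_T W^{(\lambda)}$ by Lemma~\ref{lem:low}. To find its least index, use $W^{(\lambda+2)}$ to list the total $W^{(\lambda)}$-computable functions and $(Y\oplus W)^{(\lambda+1)}$ to test them for equality with $t_\lambda(I)$.
\end{proof}

Let $(\Lo,c)$ be the order together with the names of its intervals.

\begin{lemma}\label{lem:transfer}
There is $R\in\M$ such that:
\begin{enumerate}
\item The name of an interval of $\Lo$ is an $R$-computable function of the names of the parts of any subdivision.
\item If $Z$ is the code of a presentation of $\B$, then $Z\oplus R$ computes a copy of $(\Lo,c)$.
\item If $\Delta$ is a copy of $(\Lo,c)$, then $\Delta\oplus R$ computes $(Y\oplus W)^{(\lambda+1)}$ for some copy $Y$ of $\Lo$.
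\end{enumerate}
\end{lemma}

\begin{proof}
Consider the triples $(\bar{n},n,\varphi)$, with $\varphi$ a $W$-computable $\Sigma_\lambda$ formula, such that some nameable order with name $n$ has a subdivision whose parts have names $\bar{n}$ and whose dividing points satisfy $\varphi$. This set is $\Sigma^1_1(W)$, so it belongs to $\M$. Let $R$ be its join with $W^{(\lambda+2)}$. Then (1) follows from Lemma~\ref{lem:compose}, and (3) from Lemma~\ref{lem:compose} and Fact~\ref{fact:copies}.

For (2), choose $X\geq_T W$ with $X^{(\lambda+1)}\equiv_T Z\oplus W^{(\lambda+1)}$. By ($*$), $X$ computes a copy of $\Lo$. Now apply Lemma~\ref{lem:names}.
\end{proof}

\section{A copy which cannot be decoded}\label{sec:copy}

By Lemma~\ref{lem:transfer}(3), Theorem~\ref{thm:technical} for linear orders follows from the next theorem. Its proof uses only parts (1) and (2) of that lemma.

\begin{theorem}\label{thm:copy}
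There is a copy $\Delta$ of $(\Lo,c)$ such that $\Delta\oplus Q$ does not compute $\B$ for any $Q\in\M$.
\end{theorem}

From now on isomorphisms are required to preserve names. By Lemma~\ref{lem:transfer}(1), two points which cut an interval into isomorphic left parts and isomorphic right parts are automorphic in that interval.

\subsection{Describing intervals}

We first show that each interval depends on only finitely many vertices of $\B$, and that its finite behaviour depends on them positively.

A \emph{pattern} is a finite initial segment of a code. If the announcements of a pattern $p$ are true of a tuple $\bar{a}$, let $[p,\bar{a}]$ be the set of presentations which begin by choosing $\bar{a}$ and announcing $p$. These sets are non-empty and form a basis for a Polish topology. By Lemma~\ref{lem:transfer}(2) and the Baire category theorem, there is a functional $\Theta$, with oracle $R$, which produces a copy of $(\Lo,c)$ from a non-meager set of presentations. Fix such a $\Theta$.

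\begin{definition}
A \emph{description} $d$ consists of a pattern $p$ and two numbers $x,y$. It is \emph{valid at $\bar{a}$} if $p$ is true of $\bar{a}$ and there is a named order $I$ with the following property: for comeager many presentations in $[p,\bar{a}]$, the output of $\Theta$ is a named linear order in which $x<y$ and $[x,y]\cong I$. We then write $d(\bar{a})$ for $I$.
\end{definition}

We also allow a description to reorder the entries of its argument and to ignore some of them. Category quantifiers preserve analytic sets \cite[29.22]{Kechris}, so continuity applies to statements such as ``$d(\bar{a})$ has a subdivision whose parts are isomorphic to $d_1(\bar{a}\bar{b}),\ldots,d_r(\bar{a}\bar{b})$ and have names $n_1,\ldots,n_r$.''

By an \emph{enumeration operator} we mean a set of axioms, each of which enumerates an object provided that finitely many given numbers belong to given arguments.

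\begin{lemma}\label{lem:describe}\leavevmode
\begin{enumerate}
\item Every interval of $\Lo$ is isomorphic to some $d(\bar{a})$.
\item For each $d$ there is an enumeration operator $\Gamma_d\in\M$ such that, whenever $d$ is valid at $\bar{a}$, $\Gamma_d(\bar{a})$ is the set of sequences of names of subdivisions of $d(\bar{a})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix an interval $I$. For some $x,y$, the set of presentations on which $\Theta$ outputs a named order with $[x,y]\cong I$ is non-meager. This set is analytic, so it is comeager in some $[p,\bar{a}]$.

For (2), let $d=(p,x,y)$. Consider each pattern $q$ extending $p$ from which $\Theta$ computes a subdivision of $[x,y]$ with names $\bar{n}$. Include an axiom which enumerates $\bar{n}$ provided that the membership statements made by $q$ about the vertices of $p$ are true. Looking at one presentation in the comeager set, we see that all subdivisions of $d(\bar{a})$ are enumerated. Conversely, suppose that the axiom for $q$ applies to $\bar{a}$. By Lemma~\ref{lem:generic}(1), $q$ is true of some $\bar{a}\bar{b}$. The open set $[q,\bar{a}\bar{b}]$ meets the comeager set, so $d(\bar{a})$ has a subdivision with names $\bar{n}$.
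\end{proof}

\subsection{States and decoders}

We will build $\Delta$ by enumerating $\Lo$, starting with its endpoints. The \emph{diagram} of a finite enumeration records the order of its points and the names of the intervals between them. Its \emph{pieces} are the intervals between consecutive points.

\begin{definition}
A \emph{state} is a finite enumeration together with, for each piece $K$, a description $d$ and a tuple $\supp(K)$ such that $K\cong d(\supp(K))$. We call $\supp(K)$ the \emph{support} of $K$.

A state $S'$ \emph{extends} $S$ if its enumeration extends that of $S$ and, for each piece $K$ of $S$, the pieces of $S'$ inside $K$ have supports containing $\supp(K)$. We write $\new(K)$ for the set of additional vertices occurring in these supports.
\end{definition}

By Lemma~\ref{lem:describe}(1), any extension of the enumeration can be made into an extension of the state. At any time finitely many vertices are regarded as \emph{used}, including those in the supports of $S$. An extension of $S$ is \emph{fresh} if the sets $\new(K)$ are pairwise disjoint and consist of unused vertices. After we take a fresh extension, its vertices become used. So a composition of fresh extensions is fresh.

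An \emph{$\ell$-variant} of a state is a state with the same diagram and the same descriptions, in which each support has been replaced by a $\sim_\ell$-equivalent tuple. The supports are replaced separately, so a vertex occurring in several supports may have a different \emph{copy} in each.

\begin{lemma}\label{lem:copying}
Let $S'$ extend $S$. For all sufficiently large $\ell$, every $\ell$-variant $\tilde{S}$ of $S$ has a fresh extension which is an $\ell$-variant of $S'$. It is obtained by replacing each $\new(K)$ by a set of unused vertices. The adjacencies between these vertices and the used vertices outside the support of the corresponding piece of $\tilde{S}$ may be prescribed.
\end{lemma}

\begin{proof}
Let $K$ be a piece of $S$ with support $\bar{a}$, and let $\bar{b}$ list $\new(K)$. Choose $\ell$ by continuity for the statement that $K$ has a subdivision with the descriptions and names given by $S'$. Let $\tilde{K}$ be the corresponding piece of $\tilde{S}$, with support $\bar{a}'$. Lemma~\ref{lem:generic}(1) gives unused vertices $\bar{b}'$ with $\bar{a}'\bar{b}'\sim_\ell\bar{a}\bar{b}$ and with the prescribed adjacencies. Then $\tilde{K}$ has a subdivision with the same descriptions, now at $\bar{a}'\bar{b}'$, and the same names. Do this for each $K$, and enumerate the new points in the order given by $S'$. The diagram is that of $S'$ by Lemma~\ref{lem:transfer}(1).
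\end{proof}

In particular, any diagram which can be reached from $S$ can be reached by a fresh extension.

A \emph{decoder} $\Psi$ is a Turing functional with an oracle from $\M$. It reads the diagram of an enumeration and outputs statements of two kinds: that $k$ belongs to the \emph{label} of a number $z$, and that two numbers are or are not adjacent. It is \emph{correct} on an enumeration of $\Lo$ if $z\mapsto\text{(label of $z$)}$ is a bijection from $\N$ to the vertices of $\B$ and all adjacencies are decided correctly. There are countably many decoders. We must find an enumeration on which none of them is correct.

\begin{definition}
Fix a decoder. Let $U(S,z)$ be the set of all $k$ which are put into the label of $z$ on some finite extension of $S$. We say that $z$ is \emph{confined to} the vertex $v$ in $S$ if $U(S,z)\subseteq v$. We then also call $v$ a \emph{confined vertex} of $S$.
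\end{definition}

Confinement depends only on the enumeration and persists under extension. If $z$ is confined to $v$ and the decoder turns out to be correct, then the label of $z$ is $v$, by Lemma~\ref{lem:generic}(2).

The next lemma is the reason for presenting vertices by positive information. It says that a decoder cannot rely on two pieces sharing a vertex, or on any edge between different supports.

\begin{lemma}\label{lem:independence}
Suppose that $z$ is confined to $v$ in $S$. If $v$ is in no support of $S$, then $U(S,z)$ is finite. Otherwise, for all sufficiently large $\ell$ and every $\ell$-variant $\tilde{S}$ of $S$, the set $U(\tilde{S},z)$ is contained in the union of the copies of $v$.
\end{lemma}

\begin{proof}
Let $\bar{a}_1,\ldots,\bar{a}_r$ be the supports of $S$. A finite extension of $S$ is obtained by subdividing each piece independently and choosing an order in which to enumerate the new points. By Lemmas~\ref{lem:describe}(2) and~\ref{lem:transfer}(1), there is therefore an enumeration operator $\Gamma\in\M$ with
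\[ U(S,z)=\Gamma(\bar{a}_1,\ldots,\bar{a}_r). \]
It depends only on the decoder, on $z$, and on the diagram and descriptions of $S$. So it also gives $U(\tilde{S},z)$ for every variant $\tilde{S}$.

Let $\bar{v}$ list $v$ and all vertices in the supports. By continuity, for large $\ell$ the inclusion $\Gamma(\bar{a}_1,\ldots,\bar{a}_r)\subseteq v$ remains true when $\bar{v}$ is replaced throughout by any $\bar{v}^*\sim_\ell\bar{v}$.

Suppose that $v$ occurs in a support, and that some $k\in U(\tilde{S},z)$ belongs to no copy of $v$. The axiom enumerating $k$ uses finitely many numbers from the copies of each vertex, and each copy agrees with the original below $\ell$. By Lemma~\ref{lem:generic}(1), there is $\bar{v}^*\sim_\ell\bar{v}$ such that each entry contains all of the numbers used from any copy of the corresponding vertex, and such that $k\notin v^*$. Then $k\in\Gamma(\bar{a}_1^*,\ldots,\bar{a}_r^*)\subseteq v^*$, a contradiction.

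If $v$ occurs in no support, the same argument with $\tilde{S}=S$ shows that $U(S,z)$ contains no $k\geq\ell$.
\end{proof}

\subsection{Where a decoder finds its vertices}

Call an enumeration of $\Lo$ \emph{decisive} if for every decoder, every $z$, and every vertex $v$, some finite initial segment either confines $z$ to $v$ or puts a number outside $v$ into the label of $z$. Each of these requirements can be met by a fresh extension of any state. On a decisive enumeration, a correct decoder has each $z$ confined to its label at some finite stage.

A state \emph{defeats} $\Psi$ if $\Psi$ is not correct on any decisive enumeration extending it. For example, $S$ defeats $\Psi$ if some $U(S,z)$ is finite.

\begin{lemma}\label{lem:witness}
Suppose that no fresh extension of $S$ defeats $\Psi$.
\begin{enumerate}
\item There are a fresh extension $S'$, a piece $K$ of $S$, and a vertex $i\in\new(K)$ which is confined in $S'$.
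\item For any such $S'$, $K$, and $i$, the support of $K$ contains every confined vertex of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $S$ does not defeat $\Psi$, the decoder is correct on some decisive enumeration extending $S$. Choose an unused vertex $v$. Some $z$ has label $v$ on this enumeration, so $z$ is confined to $v$ in some extension $S^*$ of $S$. By Lemma~\ref{lem:independence}, $v$ occurs in a support of $S^*$.

Use Lemma~\ref{lem:copying} to replace $S^*$ by a variant which is a fresh extension of $S$. The vertex $v$ now has a separate copy $v_K\in\new(K)$ for each piece $K$ of $S$ inside which it occurred. By Lemma~\ref{lem:independence}, the label of $z$ will be contained in $\bigcup_K v_K$.

Go through these pieces $K$ in turn. If $z$ is confined to $v_K$, we are done. Otherwise, take a fresh extension which puts a number outside $v_K$ into the label of $z$, and move on. If we reach the end of the list, the label of $z$ is contained in $\bigcup_K v_K$ but in no single $v_K$. By Lemma~\ref{lem:generic}(2) it cannot be a vertex, so we have defeated $\Psi$ by a fresh extension. This contradicts the hypothesis.

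(2) Let $z$ be confined to $i$ in $S'$. Suppose that $z_0$ is confined to $v$ in $S$ and that $v\notin\supp(K)$. By Lemma~\ref{lem:independence}, $v$ occurs in some support of $S$. So $v\neq i$, and hence $z_0\neq z$, as otherwise $S'$ would defeat $\Psi$. Some extension of $S'$ decides whether $z_0$ and $z$ are adjacent, so some fresh extension $S''$ does.

Apply Lemma~\ref{lem:copying} to $S$ and $S''$, with $\tilde{S}=S$ and $\ell$ large. Since $S''$ is a fresh extension of $S$, all copies of $v$ are $v$ itself, and all copies of $i$ are a single vertex $i'$. Since $v\notin\supp(K)$, we may prescribe that $i'$ is adjacent to $v$ exactly if the decoder has declared $z$ and $z_0$ to be non-adjacent. By Lemma~\ref{lem:independence}, in the resulting state $z_0$ is confined to $v$ and $z$ is confined to $i'$. The diagram has not changed, so the declaration stands and is wrong. This fresh extension of $S$ defeats $\Psi$, a contradiction.
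\end{proof}

\subsection{The construction}

By Lemma~\ref{lem:witness}, a decoder which cannot be defeated must always have all of its confined vertices in the support of a single piece. We will choose a vertex $j$ and arrange that this prevents $j$ from ever being confined.

List the decoders as $\Psi_0,\Psi_1,\ldots$. Each index $e$ will be declared either \emph{defeated} or \emph{live}, and each live $e$ will receive a vertex $j_e$.

\begin{definition}
A finite set $D$ of vertices \emph{blocks} $j_e$ in a state if every element of $D$ is confined for $\Psi_e$ and no support contains $D\cup\{j_e\}$. A state is \emph{$n$-legal} if $j_e$ is blocked in it for every live $e<n$.
\end{definition}

We always count the $j_e$ and the elements of the current blocking sets as used. Then a fresh extension of an $n$-legal state is $n$-legal. Let $S_0$ be a state enumerating the endpoints of $\Lo$.

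\medskip

\noindent\textit{Stage $n$.} We are given an $n$-legal state $S_n$.
\begin{enumerate}
\item If some $n$-legal extension of $S_n$ defeats $\Psi_n$, pass to it and declare $n$ defeated. Otherwise, declare $n$ live and let $j_n$ be a vertex in no support of $S_n$. It is blocked by $D=\varnothing$.
\item Meet the $n$th requirement for decisiveness by a fresh extension.
\item Pass to an $(n+1)$-legal extension $S_{n+1}$ which enumerates the $n$th element of $\Lo$.
\end{enumerate}

The choice made in (1) ensures the following.
\[ \text{If $e$ is live, Lemma~\ref{lem:witness} applies to $\Psi_e$ and any $e$-legal extension of $S_e$.}\tag{$\dagger$} \]

The difficulty is to carry out (3). A given point $y$ may need $j_e$ and all of the blocking set in its support. Before enumerating $y$, we must make the decoder commit to a piece which does not contain $y$. We do so by showing it a point which resembles $y$. This is where we use the fact that the order is linear.

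\begin{lemma}\label{lem:side}
Suppose that $y$ cuts the interval $I\cong d(\bar{a})$ into $d^-(\bar{a}\bar{b})$ and $d^+(\bar{a}\bar{b})$. For every $\ell$ there are unused vertices $\bar{b}'$ with $\bar{a}\bar{b}'\sim_\ell\bar{a}\bar{b}$, and a point $y'\leq y$ which cuts $I$ into $d^-(\bar{a}\bar{b}')$ and $d^+(\bar{a}\bar{b}')$. The same is true with $y'\geq y$.
\end{lemma}

\begin{proof}
Say that a point has \emph{type $\bar{b}'$} if it cuts $I$ into $d^-(\bar{a}\bar{b}')$ and $d^+(\bar{a}\bar{b}')$. Let $u$ be the $\sim_\ell$-class of $\bar{a}\bar{b}$. Let $\varphi(\bar{a},\bar{x})$ say that there is $\bar{b}'$, disjoint from $\bar{x}$ and with $\bar{a}\bar{b}'\in u$, such that some point of type $\bar{b}'$ is less than or equal to some point of type $\bar{x}$.

Suppose that $\varphi(\bar{a},\bar{b})$ fails. By continuity there is $\bar{b}^*$ disjoint from $\bar{b}$, with $\bar{a}\bar{b}^*\in u$, such that some point $y^*$ has type $\bar{b}^*$ and $\varphi(\bar{a},\bar{b}^*)$ also fails. But $y^*\leq y$ gives $\varphi(\bar{a},\bar{b})$, and $y\leq y^*$ gives $\varphi(\bar{a},\bar{b}^*)$.

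So $\varphi(\bar{a},\bar{b})$ holds. By continuity again we may take $\bar{b}'$ to be unused. Points of type $\bar{b}$ are automorphic, so we may take the point of type $\bar{b}$ to be $y$. The other direction is symmetric.
\end{proof}

\begin{lemma}\label{lem:onto}
Step (3) can be carried out.
\end{lemma}

\begin{proof}
Let $S$ be the current state and $y$ the point to be enumerated. We will replace $S$ by a sequence of fresh extensions, which keeps it $(n+1)$-legal. If $y$ is ever enumerated by one of them, we stop.

Otherwise $y$ is interior to a piece $I$ of $S$, with support $\bar{a}$. Alongside $S$ we keep a hypothetical state $S^y$. It extends $S$ by the single point $y$, and the two halves of $I$ have a common support $\bar{a}\bar{b}$. We count $\bar{b}$ as used.

We treat $e=0,\ldots,n$ in turn. Before treating $e$ we require that, for each live $e'<e$, some set blocks $j_{e'}$ in both $S$ and $S^y$. This is vacuous at the start, and at the end it shows that $S^y$ can be taken as $S_{n+1}$. There is nothing to do if $e$ is defeated, so suppose that $e$ is live. Let $D$ block $j_e$ in $S$.

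\medskip

\noindent\textit{Finding where the decoder would go.} The state $S^y$ is $e$-legal. By ($\dagger$), there are a fresh extension $S^*$ of $S^y$, a piece $K$ of $S^y$, and a vertex $i\in\new(K)$ which is confined for $\Psi_e$ in $S^*$. Fix $\ell$ large enough for Lemmas~\ref{lem:copying} and~\ref{lem:independence} to apply to these states, and for the names of the two halves of $I$ to be preserved.

\medskip

\noindent\textit{Sending it away from $y$.} Apply Lemma~\ref{lem:side}, choosing $y'\geq y$ if $K$ is the right half of $I$ and $y'\leq y$ otherwise. Let $S^{y'}$ be the extension of $S$ by $y'$, with support $\bar{a}\bar{b}'$ on both halves. It is a fresh extension of $S$ and an $\ell$-variant of $S^y$. If $K'$ is its piece corresponding to $K$, then $y$ is not interior to $K'$.

By Lemma~\ref{lem:copying}, $S^{y'}$ has a fresh extension $S'$ which is an $\ell$-variant of $S^*$. By Lemma~\ref{lem:independence}, the copy $i'\in\new(K')$ of $i$ is confined in $S'$. Now apply Lemma~\ref{lem:witness}(2) to $S^{y'}$, as we may by ($\dagger$). We get $D\subseteq\supp(K')$, and so $j_e\notin\supp(K')$. The vertex $i'$ occurs only in supports inside $K'$. Hence $\{i'\}$ blocks $j_e$ in $S'$.

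\medskip

\noindent\textit{Updating the hypothetical state.} Suppose that $S'$ does not enumerate $y$. Then $y$ is interior to one of the two halves $P$ into which $y'$ cuts $I$, and $P\neq K'$. Let $\bar{c}$ list $\new(P)$. Choose descriptions for the two halves into which $y$ cuts its piece of $S'$, with common support $\bar{a}\bar{b}\bar{b}'\bar{c}\bar{f}$.

Consider the statement about $\bar{a}\bar{b}\bar{b}'\bar{c}\bar{f}$ which says that $I$ contains the following configuration:
\begin{itemize}
\item a point of type $\bar{b}'$;
\item a subdivision of the appropriate half at that point, with the descriptions and names which $S'$ has inside $P$;
\item a point of type $\bar{b}$, which cuts the appropriate part of that subdivision according to the descriptions just chosen.
\end{itemize}
By continuity this remains true with $\bar{f}$ replaced by unused vertices $\bar{f}'$. After an automorphism of $I$, the point of type $\bar{b}$ is $y$. Move the points of $S'$ which are interior to $I$ to match this configuration. We can still subdivide the other half as before, because its isomorphism type has not changed. So $S'$ keeps its diagram, descriptions, and supports, and therefore its confined vertices.

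Let $(S')^y$ be the extension of $S'$ by $y$ with support $\bar{a}\bar{b}\bar{b}'\bar{c}\bar{f}'$ on both new pieces. This support does not contain $i'$, so $\{i'\}$ blocks $j_e$ in $(S')^y$. Among the vertices which were used before we treated $e$, it contains only those of $\bar{a}\bar{b}$. So for each live $e'<e$, the old blocking set still blocks $j_{e'}$ in both $S'$ and $(S')^y$. Replace $S$ by $S'$ and $S^y$ by $(S')^y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copy}]
The union of the $S_n$ is a decisive enumeration of $\Lo$. Let $\Delta$ be its diagram, and suppose that $\Psi_e$ is correct on it. Then $e$ is live. Some $z$ has label $j_e$, so $j_e$ is confined in $S_n$ for some $n>e$. Let $D$ block $j_e$ in $S_n$. By ($\dagger$) and Lemma~\ref{lem:witness}, some support of $S_n$ contains every confined vertex, and so contains $D\cup\{j_e\}$. This is a contradiction.
\end{proof}

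\section{Trees}\label{sec:trees}

We now prove Theorem~\ref{thm:technical} when $\Lo$ is a tree $T$. Write $T_s$ for the subtree at the node $s$. Enumerating a given node is easier than it was for linear orders. On the other hand, we must take account of how many children of each isomorphism type a node has.

\subsection{Names}

Let $t_\gamma(T)$ be the set of pairs $\langle\beta,F\rangle$ where $\beta<\gamma$ and $F$ is a finite subtree containing the root, in which each node $s$ is marked with its label and with $c_\beta(T_s)$. Define $c_\gamma$ from $t_\gamma$ as before. The \emph{name} of $s$ is $c_\lambda(T_s)$. Lemma~\ref{lem:names} holds with the same proof.

In place of Lemma~\ref{lem:compose} we use the following. Suppose that $F\subseteq T$ and $F'\subseteq T'$ are isomorphic finite subtrees containing the roots, and that corresponding nodes have the same value of $c_{2\gamma}$. Then $F$ and $F'$ satisfy the same $\Sigma_\gamma$ formulas.

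To see this, let $\beta<\gamma$. Corresponding nodes have the same number of children with each value of $c_{2\beta+1}$, and this remains true when the children in $F$ and $F'$ are removed. Given a finite extension of $F$, we can therefore match each new child with a new child having the same value of $c_{2\beta+1}$. We then match the finite subtrees at these children so as to preserve $c_{2\beta}$, and apply the induction hypothesis.

As $2\lambda=\lambda$, parts (2) and (3) of Lemma~\ref{lem:transfer} follow as before. Part (1) is not needed, because the name of a node does not change as the enumeration grows. It remains to prove Theorem~\ref{thm:copy} for named trees.

\subsection{Supports}

A \emph{part} of $T$ is a subtree $T_s$ from which finitely many children of $s$ have been deleted, together with their descendants. Descriptions of parts are defined as for intervals, using the numbers of $s$ and of the deleted children in place of $x,y$. Lemma~\ref{lem:describe} holds with finite named subtrees containing the root in place of subdivisions.

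We close the descriptions under one more operation. Let $u$ be the $\sim_\ell$-class of $\bar{a}\bar{b}$, and suppose that $d(\bar{a}\bar{b}')$ is defined and has the same isomorphism type for all $\bar{a}\bar{b}'\in u$. Then we regard $(d,u)$ as a description, valid at $\bar{a}$, of this type. Lemma~\ref{lem:describe}(2) remains true: take the union of $\Gamma_d(\bar{a},\bar{F})$ over all tuples $\bar{F}$ of finite sets which are compatible with $u$ as subsets of $\bar{b}'$. A part is \emph{supported by $\bar{a}$} if it has a description valid at $\bar{a}$.

\begin{lemma}\label{lem:dichotomy}
Suppose that $d(\bar{a}\bar{b})$ is not supported by $\bar{a}$. Then for large $\ell$, pairwise disjoint tuples $\bar{b}'$ with $\bar{a}\bar{b}'\sim_\ell\bar{a}\bar{b}$ give pairwise non-isomorphic parts $d(\bar{a}\bar{b}')$.
\end{lemma}

\begin{proof}
If no $\bar{b}'$ disjoint from $\bar{b}$ has $d(\bar{a}\bar{b}')\cong d(\bar{a}\bar{b})$, apply continuity to this fact. Suppose instead that there is such a $\bar{b}'$. Choose $\ell$ by continuity for this isomorphism, and large enough that the entries of $\bar{a}\bar{b}\bar{b}'$ differ from each other below $\ell$. Let $\bar{a}\bar{b}^*\sim_\ell\bar{a}\bar{b}$. Any vertex common to $\bar{b}$ and $\bar{b}^*$ has the same position in both. So Lemma~\ref{lem:generic}(1) gives $\bar{b}''$ such that both $\bar{a}\bar{b}\bar{b}''$ and $\bar{a}\bar{b}^*\bar{b}''$ are $\sim_\ell$-equivalent to $\bar{a}\bar{b}\bar{b}'$. Then
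\[ d(\bar{a}\bar{b}^*)\cong d(\bar{a}\bar{b}'')\cong d(\bar{a}\bar{b}). \]
Thus $d(\bar{a}\bar{b})$ is supported by $\bar{a}$, a contradiction.
\end{proof}

Enumerations now list parents before their children. A \emph{state} assigns to each enumerated node $s$ a tuple $\bar{a}_s$ supporting $T_s$. A child of $s$ is \emph{tied} if its subtree is supported by $\bar{a}_s$. We require that tied children have support $\bar{a}_s$, and that other children have a support containing $\bar{a}_s$.

The \emph{piece} at $s$ is the part $P_s$ obtained by deleting the enumerated tied children. Its isomorphism type is determined by those of $T_s$ and the deleted subtrees, so by continuity it too is supported by $\bar{a}_s$. The state records descriptions of $T_s$ and $P_s$ at $\bar{a}_s$. In an extension of a state, old nodes keep their supports, and a new node counts as being inside the piece at its nearest old ancestor.

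\subsection{Verification}

The proofs in Section~\ref{sec:copy} used two properties of pieces, which we must check.

First, the proof of Lemma~\ref{lem:independence} needs the possible extensions of the diagram to be given by the finite subtrees of the pieces, chosen independently. The only danger is that a finite subtree of $P_s$ uses an untied child which has already been enumerated. By continuity and Lemma~\ref{lem:dichotomy}, any finite named subtree which occurs at an untied child occurs at infinitely many children of $s$. So we can use a different child.

Second, we need Lemma~\ref{lem:copying} in the case $\tilde{S}=S$. Apply continuity to the statement that $P_s$ contains a finite subtree with the given shape, names, descriptions, and tied nodes. We must make sure that the new children of $s$ differ from its enumerated untied children. This is automatic for tied children. For untied children, Lemma~\ref{lem:dichotomy} lets us choose the unused vertices so as to avoid finitely many isomorphism types.

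Lemmas~\ref{lem:independence} and~\ref{lem:witness} now hold with the same proofs, and we use the same construction. For step (3), it is enough to enumerate one child $y$ of an enumerated node. Fix a support for $y$ and declare its vertices used. For each live $e\leq n$ in turn, apply Lemma~\ref{lem:witness} to obtain a fresh extension with a confined vertex $i_e\in\new(K)$. The support of $K$ contains the old blocking set, so it omits $j_e$. Hence $\{i_e\}$ blocks $j_e$. Finally, enumerate $y$ if it has not yet appeared. Its support contains none of the $i_e$, so the state remains legal. This completes the proof of Theorem~\ref{thm:technical}.

\section{Coding the graph into a torsion-free abelian group}\label{sec:groups}

We first check that the reduction of \cite{CHT} can be decoded. This is an effective version of the interpretation of Paolini and Shelah \cite{PSfaithful}, and the divisibility arguments are those of \cite[Section 4]{CHT}.

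\begin{lemma}\label{lem:group}
There are a computable, isomorphism-preserving map $\mc{A}\mapsto G(\mc{A})$ from infinite graphs to torsion-free abelian groups, and a number $k$, such that the $k$th jump of any copy of $G(\mc{A})$ uniformly computes a copy of $\mc{A}$.
\end{lemma}

\begin{proof}
Let $\mc{N}$ be the set of ordered pairs of distinct vertices of $\mc{A}$. Let $E_0$ be equality, let $E_1$ identify pairs with the same first coordinate, and let $E_2$ identify $(x,y)$ with $(y,x)$ when $x$ and $y$ are adjacent. Two jumps recover $\mc{A}$ from $\mc{N}$.

We recall the construction of \cite[Theorem 2.3, Definition 4.4, and Section 5.1]{CHT}. There is a computable set $C$, with a computable equivalence relation on its repetition-free tuples, such that among any two or more distinct equivalent tuples at least two entries occur exactly once. There is an $\mc{N}$-computable surjection $g\colon C\to\mc{N}$. Distinct primes $p_{\varepsilon,t,\bar{q}}$ are computably assigned to the triples consisting of an equivalence class $\varepsilon$, an atomic type $t$, and a tuple $\bar{q}$ of non-zero integers, with $p_{\varepsilon,t,\bar{q}}\nmid q_j$. The group $G$ is the subgroup of $\bigoplus_{x\in C}\mathbb{Q}x$ generated by $C$ and the elements
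\[ p_{\varepsilon,t,\bar{q}}^{-m}\sum_j q_jy_j\qquad(m\in\N,\ \bar{y}\in\varepsilon,\ g(\bar{y})\text{ has type }t). \]
Its isomorphism type depends only on that of $\mc{N}$ \cite[Lemma 4.7]{CHT}.

Let $p=p_{\varepsilon,t,\bar{q}}$ with $\bar{q}$ of length at least $2$. Modulo vectors with coefficients in $\mathbb{Z}_{(p)}$, each element of $G$ is a sum $\sum_i s_i\sum_j q_jy^i_j$, where the $\bar{y}^i\in\varepsilon$ are distinct, each $g(\bar{y}^i)$ has type $t$, and $s_i\notin\mathbb{Z}_{(p)}$. By the property of $C$, the sum over any non-empty set of indices $i$ has at least two coefficients outside $\mathbb{Z}_{(p)}$. We draw two conclusions.
\begin{enumerate}
\item A non-zero $a\in G$ lies on a line $\mathbb{Q}x$ with $x\in C$ if and only if it is not infinitely divisible by any such prime. If $a$ lies on a line and is infinitely $p$-divisible, then some $p^{-m}a$ has exactly one coefficient outside $\mathbb{Z}_{(p)}$, which is impossible. If $a$ has two or more non-zero coefficients, then a non-zero multiple of $a$, and hence $a$ itself, is infinitely divisible by one of these primes.

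\item Let $a\in\mathbb{Q}x$ and $b\in\mathbb{Q}y$ be non-zero, with $x\neq y$. Then $g(x)\mathrel{E_d}g(y)$ if and only if, for some non-zero integers $m$ and $n$, the element $ma+nb$ is infinitely divisible by a prime $p=p_{\varepsilon,t,(1,1)}$ whose type $t$ includes $E_d$. The forward direction follows from the definition of $G$. For the converse, write $p^{-r}(ma+nb)$ as a sum as above, for large $r$. The pairs $\bar{y}^i$ lying over the $E_d$-class of $g(x)$ form a non-empty set and share no entries with the other pairs. They contribute two coefficients outside $\mathbb{Z}_{(p)}$, which must be those of $x$ and $y$.
\end{enumerate}
So $\mc{N}$ is a quotient of a subset of $G$, and the subset and all of the relations are uniformly arithmetical in $G$.
\end{proof}

We also need jump inversion for structures, in its relativized form.

\begin{fact}[Goncharov, Harizanov, Knight, McCoy, Miller, Solomon \cite{GHKMMS}]\label{fact:GHKMMS}
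Let $\kappa$ be an infinite $W$-computable successor ordinal. From a graph $\B$ one can construct a graph $\B^*$ such that, for all $X\geq_T W$, the set $X$ computes a copy of $\B^*$ if and only if $X^{(\kappa)}$ computes a copy of $\B$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\lambda_n)_{n\in\N}$ be a sequence of infinite, additively closed computable ordinals which is cofinal in $\omega_1^{CK}$. Let $\M_0$ be a countable transitive model containing a sequence of notations for them. Let $(\B_n)_{n\in\N}$ be graphs as in Section~\ref{sec:graph}, generic over $\M_0$ for the finite support product. Let $\B_n^*$ be given by Fact~\ref{fact:GHKMMS} with $\kappa=\lambda_n+1$. Let $\mc{A}$ be a graph with the same spectrum as the disjoint union of the $\B_n^*$, in which each summand is marked by its own predicate. We take $G=G(\mc{A})$.

Suppose that the theorem fails. By Lemma~\ref{lem:group}, there are a computable $\alpha$ and a linear order or tree $\Lo$ with $\mc{A}\leq^\alpha\Lo\leq^\alpha\mc{A}$. Choose $n$ with $\alpha<\lambda_n$, and write $\lambda=\lambda_n$. Then $\alpha+\lambda=\lambda$. Let $\M$ be the extension of $\M_0$ by the generics for all $m\neq n$, so that $\B_n$ is generic over $\M$. Let $W_0\in\M$ compute a copy of the union of the other summands, and let $W=W_0^{(\alpha)}$.

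We verify ($*$). Suppose that $X\geq_T W$ and that $X^{(\lambda+1)}$ computes $\B_n$. By Fact~\ref{fact:inversion}, $X\equiv_T X_0^{(\alpha)}$ for some $X_0\geq_T W_0$. Then $X_0^{(\lambda+1)}\equiv_T X^{(\lambda+1)}$. So $X_0$ computes a copy of $\B_n^*$, and hence a copy of $\mc{A}$. Therefore $X$ computes a copy of $\Lo$.

By Theorem~\ref{thm:technical}, $\Lo$ has a copy $Y$ such that $Y^{(\lambda+1)}$ does not compute $\B_n$. But $Y^{(\alpha)}$ computes a copy of $\mc{A}$, and hence of $\B_n^*$. So $(Y^{(\alpha)})^{(\lambda+1)}\equiv_T Y^{(\lambda+1)}$ computes $\B_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
By Lemma~\ref{lem:group} it suffices to consider graphs. Suppose that $\Phi^-$ exists. There are an oracle $W_0$ and a $W_0$-computable $\alpha\geq 1$ such that, for every input $X$, both $\Phi(X)$ and $\Phi^-(X)$ are computable from $(X\oplus W_0)^{(\alpha)}$. Let $\lambda=\alpha\cdot\omega$. Choose $\M$ containing $W_0$, let $\B$ be generic over $\M$, and let $\B^*$ be given by Fact~\ref{fact:GHKMMS} for $W_0$ and $\kappa=\lambda+1$.

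As in the previous proof, $\Lo=\Phi(\B^*)$ satisfies ($*$) with $W=W_0^{(\alpha)}$. Let $Y$ be the copy given by Theorem~\ref{thm:technical}. Then $(Y\oplus W_0)^{(\alpha)}$ computes $\Phi^-(Y)\cong\B^*$. So $(Y\oplus W_0)^{(\lambda+1)}$ computes $\B$, a contradiction.
\end{proof}

\section{Suggested open problems}\label{sec:open}

\subsection{Hyperarithmetic spectra}

In Theorem~\ref{thm:main} the ordinal $\alpha$ is computable and does not depend on the copy. Our proof does not address what happens without such a bound.

\begin{question}
Given a structure $\mc{A}$, is there a linear order $\Lo$ such that, for every $X$, the structure $\mc{A}$ has a copy hyperarithmetic in $X$ if and only if $\Lo$ does?
\end{question}

\subsection{Comparing Borel complete classes}

Theorem~\ref{thm:borel} divides the Borel complete classes according to whether graphs can be decoded from them. It is natural to ask how this compares with faithful Borel completeness, which was recently established for Boolean algebras \cite{GHTM}.

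\begin{question}
If there is a Borel reduction from graphs to a Borel class $\mathbb{C}$ with a Borel left inverse, must $\mathbb{C}$ be faithfully Borel complete?
\end{question}

We needed different arguments for linear orders and for trees, and we do not know how the two classes compare with each other.

\begin{question}
Is there a Borel reduction from trees to linear orders which has a Borel left inverse? Is there one from linear orders to trees?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{AJK} C. J. Ash, C. G. Jockusch, and J. F. Knight. Jumps of orderings. \emph{Trans. Amer. Math. Soc.} 319, 1990.

\bibitem{AKMS} C. J. Ash, J. F. Knight, M. Manasse, and T. Slaman. Generic copies of countable structures. \emph{Ann. Pure Appl. Logic} 42, 1989.

\bibitem{Chisholm} J. Chisholm. Effective model theory vs.\ recursive model theory. \emph{J. Symbolic Logic} 55, 1990.

\bibitem{CHT} G. Crittenden and M. Harrison-Trainor. On the Borel completeness of torsion-free abelian groups and a Slaman-Wehner degree spectrum. arXiv:2610.05451.

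\bibitem{DK} R. Downey and J. F. Knight. Orderings with $\alpha$th jump degree $\mathbf{0}^{(\alpha)}$. \emph{Proc. Amer. Math. Soc.} 114, 1992.

\bibitem{FS} H. Friedman and L. Stanley. A Borel reducibility theory for classes of countable structures. \emph{J. Symbolic Logic} 54, 1989.

\bibitem{FHKKM} A. Frolov, V. Harizanov, I. Kalimullin, O. Kudinov, and R. Miller. Spectra of high$_n$ and non-low$_n$ degrees. \emph{J. Logic Comput.} 22, 2012.

\bibitem{Gao} S. Gao. Some dichotomy theorems for isomorphism relations of countable models. \emph{J. Symbolic Logic} 66, 2001.

\bibitem{GHKMMS} S. Goncharov, V. Harizanov, J. F. Knight, C. McCoy, R. Miller, and R. Solomon. Enumerations in computable structure theory. \emph{Ann. Pure Appl. Logic} 136, 2005.

\bibitem{GHTK} D. Gonzalez, M. Harrison-Trainor, and J. F. Knight. Recovering a structure from its tree of tuples. arXiv:2610.05611.

\bibitem{GHTM} D. Gonzalez, M. Harrison-Trainor, and A. Montalb\'an. Boolean algebras are faithfully Borel complete. arXiv:2612.00354.

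\bibitem{GK} D. Gonzalez and J. F. Knight. Computable Scott sentences and the Friedman-Stanley embedding. arXiv:2605.04404.

\bibitem{GMS} N. Greenberg, A. Montalb\'an, and T. Slaman. Relative to any non-hyperarithmetic set. \emph{J. Math. Log.} 13, 2013.

\bibitem{HL} J. D. Halpern and A. L\'evy. The Boolean prime ideal theorem does not imply the axiom of choice. In \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. XIII, Part I, 1971.

\bibitem{HTM} M. Harrison-Trainor and A. Montalb\'an. The tree of tuples of a structure. \emph{J. Symbolic Logic} 87, 2022, and its erratum.

\bibitem{HKSS} D. Hirschfeldt, B. Khoussainov, R. Shore, and A. Slinko. Degree spectra and computable dimensions in algebraic structures. \emph{Ann. Pure Appl. Logic} 115, 2002.

\bibitem{Kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Knight} J. F. Knight. Degrees coded in jumps of orderings. \emph{J. Symbolic Logic} 51, 1986.

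\bibitem{KSV} J. F. Knight, A. Soskova, and S. Vatev. Coding in graphs and linear orderings. \emph{J. Symbolic Logic} 85, 2020.

\bibitem{LU} M. C. Laskowski and D. S. Ulrich. A proof of the Borel completeness of torsion free abelian groups. arXiv:2202.07452.

\bibitem{MacIntyre} J. M. MacIntyre. Transfinite extensions of Friedberg's completeness criterion. \emph{J. Symbolic Logic} 42, 1977.

\bibitem{PS} G. Paolini and S. Shelah. Torsion-free abelian groups are Borel complete. \emph{Ann. of Math.} 199, 2024.

\bibitem{PSfaithful} G. Paolini and S. Shelah. Torsion-free abelian groups are faithfully Borel complete and pure embeddability is a complete analytic quasi-order. arXiv:2312.04162.

\bibitem{Richter} L. J. Richter. Degrees of structures. \emph{J. Symbolic Logic} 46, 1981.

\end{thebibliography}

\end{document}
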